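\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Mock injective modules from a function of trace one]
{Mock injective modules from a function of trace one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an affine algebraic group over an algebraically closed field of
characteristic $p>0$. Hardesty, Nakano and Sobaje determined when $G$ has a
non-injective module that becomes injective on every Frobenius kernel. This note
gives an elementary proof of their theorem. The module consists of the regular
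functions fixed by right translation by an element of order $p$, and both of
its required properties are read off from one function of trace one. The proof
uses no cohomology and no field of definition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix an algebraically closed field $k$ of characteristic $p>0$ and an affine
algebraic group $G$ over $k$, possibly disconnected. Write $G^0$ for its identity
component and $G_r$ for its $r$-th Frobenius kernel. A rational $G$-module is
\emph{mock injective} if it is injective over $G_r$ for all $r\geq 1$, and
\emph{proper mock injective} if, in addition, it is not injective over $G$. These
modules arose in Friedlander's theory of supports, and he showed that proper ones
exist whenever $G$ is not reductive \cite[Corollary 4.5]{F1}.

The existence question was settled by Hardesty, Nakano and Sobaje
\cite[Theorem 2.2.1]{HNS}. For $G$ defined and split over $\mathbb{F}_p$, they
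proved that the only groups without proper mock injective modules are those for
which $G^0$ is a torus and $|G/G^0|$ is prime to $p$. Their examples are the
modules $\ind_{G(\mathbb{F}_q)}^G k$ with $p$ dividing $|G(\mathbb{F}_q)|$. Mock
injectivity is obtained from the tensor identity, applied to a Frobenius twist of
an injective module. Non-injectivity is obtained from generalized Frobenius
reciprocity and the cohomological variety of $G(\mathbb{F}_q)$. The construction
is taken up again in \cite{F2}, and Johnston \cite{Jo} carries the same argument
over to contramodules.

\subsection{}
The proof given here replaces these tools by a direct calculation. Take any
subgroup $H$ of $G(k)$ of order $p$, and a regular function $f$ whose right
translates by $H$ add up to $1$. Averaging against $f^{p^r}$ projects $k[G]$ onto
$k[G]^H$ compatibly with $G_r$. A projection compatible with $G$ would give $1=p$
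in $k$. Since $H$ need not be stable under a Frobenius endomorphism, the groups
$G(\mathbb{F}_q)$ play no role, and the hypothesis that $G$ is defined and split
over $\mathbb{F}_p$ can be dropped.

Several ingredients are borrowed. The idea of using $k[G]^H=\ind_H^G k$ for a
finite subgroup $H$ comes from \cite{HNS}. The function $f^{p^r}$ does the job of
the Frobenius twist in \cite[Proposition 2.1.1]{HNS}, and evaluation at the
identity is used in \cite[Proposition 2.5.1]{HNS}. The existence of $f$ is a
standard fact in the Galois theory of rings \cite[Lemma 1.6]{CHR}, reproved
below. Averaging against an element of trace one is the classical extension of
Maschke's argument (cf.\ \cite{Hi}). For general results on the injectivity of
coordinate algebras over finite group schemes, see Skryabin \cite[\S 4]{Sk}.

Section~\ref{S:proof} contains the whole proof, which ends with
Theorem~\ref{thm:main}. Section~\ref{S:schemes} is a supplement showing what the
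theorem becomes for group schemes that are not reduced.

\section{The Existence Theorem}\label{S:proof}

\subsection{}
Algebraic groups are reduced unless we call them group schemes, and all modules
are rational. Let $e$ be the identity of $G$. We make $A=k[G]$ into a $G$-module
by $(g\cdot a)(x)=a(g^{-1}x)$. As usual, such formulas are to be read on points
with values in an arbitrary commutative $k$-algebra.

Put $q=p^r$. The subgroup scheme $G_r$ is cut out by the $q$-th powers of the
functions vanishing at $e$. (If $G$ is defined over $\mathbb{F}_p$, this is the
kernel of the $r$-th power of the Frobenius endomorphism.) Thus $a(g)^q=a(e)^q$
for $a\in A$ and any point $g$ of $G_r$. It follows that
\begin{equation}\label{eq:powers}
\text{$f^q$ is $G_r$-invariant for every $f\in A$.}
\end{equation}
Indeed, writing $f(gx)=\sum_i a_i(g)b_i(x)$, we get
$f(gx)^q=\sum_i a_i(e)^qb_i(x)^q=f(x)^q$.

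Besides the Jordan decomposition \cite[4.4]{B}, we quote two textbook facts, both
of which also underlie the proof in \cite{HNS}.
\begin{itemize}
\item[(I)] For any affine group scheme $G$ of finite type over $k$, the regular
module $k[G]$ is injective over each $G_r$ \cite[I.4.12, I.5.13(b)]{J}.
\item[(II)] A connected affine algebraic group all of whose elements are
semisimple is a torus \cite[Corollary 11.5]{B}.
\end{itemize}

\subsection{}\label{SS:module}
Suppose that $H\leq G(k)$ has order $p$. For $a\in A$ and $h\in H$, set
$a_h(x)=a(xh)$. Define
\[
M=\{a\in A\mid a_h=a \text{ for all } h\in H\},\qquad
\Tr\colon A\to M,\quad \Tr(a)=\sum_{h\in H}a_h .
\]
The map $\Tr$ is linear over the subalgebra $M$. Since left and right
translations commute, $M$ is a $G$-submodule of $A$ and $\Tr$ is a
$G$-homomorphism.

\begin{lemma}\label{lemma:trace}
There is a function $f\in A$ with $\Tr(f)=1$.
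\end{lemma}

\begin{proof}
If not, the ideal $\Tr(A)$ lies in a maximal ideal $\mathfrak{n}$ of $M$. The
ring $A$ is integral over $M$, because $a$ is a root of
$\prod_{h\in H}(X-a_h)\in M[X]$. By lying over and the Nullstellensatz,
$\mathfrak{n}$ vanishes at some $x\in G(k)$. The points $xh$, $h\in H$, are
distinct, so some $a\in A$ takes the value $1$ at $x$ and $0$ at the others. Then
$\Tr(a)(x)=1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:module}
The submodule $M$ is a direct summand of $A$ over every $G_r$, but not over $G$.
Consequently, $M$ is proper mock injective.
\end{prop}

\begin{proof}
Take $f$ as in Lemma~\ref{lemma:trace}, and let $q=p^r$. By \eqref{eq:powers},
the map
\[
A\to M,\qquad a\mapsto \Tr(f^q a)
\]
is a $G_r$-homomorphism. It is the identity on $M$, since for $m\in M$ we have
\[
\Tr(f^qm)=\Tr(f^q)\,m=\Tr(f)^q\,m=m .
\]
So $M$ is a $G_r$-summand of $A$, and it is injective over $G_r$ by (I).

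Now suppose that $\pi\colon A\to M$ is a $G$-homomorphism which is the identity
on $M$. Put $f'(x)=f(x^{-1})$. Then $(h\cdot f')(x)=f(x^{-1}h)$, so
$\sum_{h\in H}h\cdot f'=1$. Apply $\pi$ and evaluate at $e$. Like every element
of $M$, the function $\pi(f')$ is constant on $H$, and hence
\[
1=\sum_{h\in H}\pi(f')(h^{-1})=p\,\pi(f')(e)=0 .
\]
This is absurd. So $M$ is not a $G$-summand of $A$, and therefore it is not
injective over $G$.
\end{proof}

\subsection{}
It remains to see which groups have an element of order $p$, and to dispose of
the others. The equivalence of (a) and (b) below is the theorem of \cite{HNS},
with no assumption on a field of definition.

\begin{theorem}\label{thm:main}
For an affine algebraic group $G$ over $k$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a proper mock injective $G$-module.
\item[(b)] $G^0$ is not a torus, or $p$ divides $|G/G^0|$.
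\item[(c)] $G(k)$ contains an element of order $p$.
\end{itemize}
\end{theorem}

\begin{proof}
(c)$\Rightarrow$(a). This is Proposition~\ref{prop:module}.

(b)$\Rightarrow$(c). In characteristic $p$, the unipotent elements are exactly
the elements of $p$-power order. If (c) fails, then $e$ is the only unipotent
element, and by the Jordan decomposition every element of $G(k)$ is semisimple.
By (II), $G^0$ is a torus. The elements of $G/G^0$ are images of semisimple
elements, hence are semisimple, so none has order $p$. By Cauchy's theorem,
$p\nmid|G/G^0|$. Thus (b) fails.

(a)$\Rightarrow$(b). This is the easy half of Nagata's theorem \cite{Na}. Suppose
that $G^0$ is a torus and that $n=|G/G^0|$ is prime to $p$. Given $G$-modules
$N\subseteq V$, choose a $G^0$-linear projection $\rho\colon V\to N$, one weight
space at a time. Then $\frac1n\sum_{gG^0\in G/G^0}g\rho g^{-1}$ is a $G$-linear
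projection onto $N$. So every short exact sequence of $G$-modules splits, every
$G$-module is injective, and (a) fails.
\end{proof}

\begin{remark}
For $G=\mathbb{G}_a$ with coordinate $t$, take $H=\mathbb{F}_p$. Then
$M=k[t^p-t]$, and $f=-t^{p-1}$ has trace one.
\end{remark}

\section{Group Schemes That Are Not Reduced}\label{S:schemes}

\subsection{}
The equivalence of (a) and (b) needs $G$ to be reduced: the connected group
scheme $\mu_p$ is not a torus, yet all its modules are injective. Condition (c)
is the one that remains correct in general.

\begin{cor}
An affine group scheme $G$ of finite type over $k$ has a proper mock injective
module if and only if $G(k)$ contains an element of order $p$.
\end{cor}

\begin{proof}
Neither \eqref{eq:powers} nor Section~\ref{SS:module} uses that $G$ is reduced,
so the condition is sufficient.

Conversely, suppose that $G(k)$ has no element of order $p$. Choose $q=p^r$ so
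that $a^q=0$ for all nilpotent $a\in A$. The quotient $\overline{G}=G/G_r$ is the
image of the $r$-th Frobenius morphism, so its coordinate algebra is
$\{a^q\mid a\in A\}$, which is reduced. Also $\overline{G}(k)\cong G(k)$. By the
proof of Theorem~\ref{thm:main}, every short exact sequence of
$\overline{G}$-modules splits. Hence, if $N$ is a mock injective $G$-module, the
functor
\[
V\mapsto \Hom_G(V,N)=\Hom_{G_r}(V,N)^{\overline{G}}
\]
is exact on finite-dimensional $G$-modules. Every $G$-module is the union of its
finite-dimensional submodules, so the usual application of Zorn's lemma shows
that $N$ is injective.
\end{proof}

\end{document}
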